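\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\thispagestyle{empty}
\centerline{\Large\bf A short proof that Busemann surfaces embed into $L_1$}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip\noindent {\footnotesize {\bf Abstract.}
In this note, we give a short proof of the theorem of Chalopin, Chepoi, and
Naves that every Busemann surface admits an isometric embedding into $L_1$.
We enclose a finite set of points in a disc and prolong the geodesics between
them to its boundary. The differences of the distances, inside the disc, to
consecutive endpoints are then the coordinates of an $l_1$-embedding.
The surface need not be complete.}

\section{Avant-propos}

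The question of how well planar metrics embed into $L_1$ has both approximate
and exact answers (see \cite{DeLa} for the exact theory).
Sidiropoulos \cite{Si} obtained constant distortion for finite subsets of
non-positively curved planar surfaces, and a recent preprint \cite{OAI} obtains
constant distortion for all weighted planar graphs. Under non-positive curvature
more is true: Chalopin, Chepoi, and Naves \cite{CCN} showed that Busemann surfaces
embed into $L_1$ isometrically.

Their proof, the only one we know of, rebuilds plane convexity on such a surface:
halfplanes, the Pasch and Peano axioms, convex hulls, bitangents, and separation
by lines. Following Alexander \cite{Al}, they then assign a weight to each
line-separable bipartition of a finite set in general position, show that the
weights are non-negative, and recover the metric by double counting.
A perturbation argument removes the general position assumption. In the 2013
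preprint, this takes twenty lemmas.

In this note, we derive the same theorem from two short lemmas, by writing down
the embedding explicitly. The ingredients have been used before for other
purposes. The vector of differences of the distances to consecutive vertices of
a face of a planar graph is the {\it pattern} used by Li and Parter \cite{LiPa}
for metric compression. Mozes, Wallheimer, and Weimann \cite{MWW} proved that, in
unweighted planar graphs, the binary patterns of adjacent vertices differ in at
most two positions. Our Lemma~\ref{monotone} is a metric counterpart of their
result, and both rest on the classical exchange argument for crossing paths (the
Monge property). Ivanov \cite{Iv} used distances to cyclically ordered boundary
points to estimate areas of Finsler discs. The proof of Lemma~\ref{chord} adapts
the usual topological argument for extending geodesics
\cite[Proposition II.5.12]{BrHa}.

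Also close is the theorem of Okamura and Seymour \cite{OkSe}, in the metric form
due to Hurkens, Schrijver, and Tardos \cite{HST}: a plane graph has a
non-expansive map to $l_1$ which preserves distances on the outer face.
It explains why we prolong geodesics to the boundary, since a non-expansive map
which preserves the distance between the ends of a geodesic is isometric on the
whole geodesic. Our contribution is this reduction, together with the
observation that the patterns themselves give the embedding. None of the results
mentioned so far is used in the proof.

\section{Preliminaries}

\subsection{$L_1$-embeddings}

We call a metric space $L_1$-{\it embeddable} if it is isometric to a subset of
$L_1(\Omega,\mu)$ for some measure space $(\Omega,\mu)$. We call a finite metric
space $l_1$-{\it embeddable} if it is isometric to a subset of some
${\mathbb R}^m$ with the norm $\|\xi\|_1=\sum_i|\xi_i|$. As in \cite{CCN}, we use
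the compactness theorem of Bretagnolle, Dacunha-Castelle, and Krivine \cite{BDK}
(see also \cite[Chapter 3]{DeLa}): {\it if all finite subspaces of a metric space
are $l_1$-embeddable, then the space is $L_1$-embeddable.}

\subsection{Busemann surfaces}

A {\it geodesic} from $p$ to $q$ in a metric space $(S,d)$ is a map
$\gamma:[0,1]\to S$ with $\gamma(0)=p$, $\gamma(1)=q$, and
$d(\gamma(t),\gamma(t'))=|t-t'|\,d(p,q)$ for all $t,t'$. The space $(S,d)$ is a
{\it Busemann surface} if it is homeomorphic to ${\mathbb R}^2$, any two points
are joined by a geodesic, and $t\mapsto d(\gamma(t),\gamma'(t))$ is convex for all
geodesics $\gamma,\gamma'$. In particular,
$$d(\gamma(t),\gamma'(t))\le (1-t)\,d(\gamma(0),\gamma'(0))+t\,d(\gamma(1),\gamma'(1)).$$
Hence there is only one geodesic $\gamma_{pq}$ from $p$ to $q$; we write $[p,q]$
for its image. The same inequality gives
$d(\gamma_{pq}(t),\gamma_{pq'}(t'))\le |t-t'|\,d(p,q)+d(q,q')$, so
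$\gamma_{pq}(t)$ is continuous in $(q,t)$.

\subsection{Discs}

Let $D\subset{\mathbb R}^2$ be a closed round disc with boundary circle $C$.
We need two standard facts of plane topology.
\begin{itemize}
\item[(T1)] If $q$ is an interior point of $D$, then $C$ cannot be contracted to
a point in ${\mathbb R}^2\setminus\{q\}$.
\item[(T2)] If $a,u,v,b$ are distinct points of $C$ in this cyclic order, then
every path in $D$ from $a$ to $v$ meets every path in $D$ from $u$ to $b$.
\end{itemize}
The first holds because $C$ winds once around $q$. For the second, stated
equivalently for paths joining opposite sides of a rectangle, see \cite{Mae}.

\subsection{Main result}

\begin{theorem}[Chalopin, Chepoi, and Naves \cite{CCN}]\label{main}
Every Busemann surface $(S,d)$ is $L_1$-embeddable.
\end{theorem}

From now on we identify $S$ with ${\mathbb R}^2$ by a homeomorphism. Discs are
round in these coordinates, while geodesics and lengths of paths always refer to
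$d$. In Section~\ref{sec:chords} we prolong geodesics to the boundary of a disc.
In Section~\ref{sec:crofton} we express $d$ through distances to the resulting
boundary points, and the theorem follows in Section~\ref{sec:main}.

\section{Geodesic chords}\label{sec:chords}

Let $D$ be a closed disc with boundary circle $C$. A {\it chord} of $D$ is a
geodesic segment contained in $D$ with both ends on $C$.

\begin{lemma}\label{chord}
If $x\ne y$ and $[x,y]$ lies in the interior of $D$, then there is a chord
$[a,b]$ of $D$ passing through $a,x,y,b$ in this order.
\end{lemma}

\begin{proof}
For any $p\in S$, the homotopy $(c,t)\mapsto\gamma_{pc}(1-t)$ contracts $C$ to
$p$. By (T1), every interior point of $D$ therefore lies on $[p,c]$ for some
$c\in C$. Taking $p=x$, we find $b'\in C$ with $y\in[x,b']$. Taking $p=b'$, we
find $a'\in C$ with $x\in[b',a']$. Since geodesics are unique,
$[x,y]\subseteq[x,b']\subseteq[a',b']$, and $a',x,y,b'$ occur in this order.
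Walk along $[a',b']$ from $x$ towards $a'$ and from $y$ towards $b'$, and let $a$
and $b$ be the first points of $C$ reached. Then $[a,b]$ is the required chord.
\end{proof}

\section{A Crofton-type formula}\label{sec:crofton}

Let $Q\subset S$ be a finite set with at least two points. The union of the
segments $[x,y]$ with $x,y\in Q$ is compact, so it lies in the interior of a
closed disc $D$, with boundary $C$. By Lemma~\ref{chord}, we can choose a chord
through each pair of distinct points of $Q$. Let $A=\{a_1,\ldots,a_m\}$ be the set
of ends of the chosen chords, numbered in cyclic order along $C$, and put
$a_{m+1}=a_1$.

Geodesics between points of $D$ may leave $D$. So, for $p,q\in Q\cup A$, let
$\rho(p,q)$ be the infimum of the lengths of the paths from $p$ to $q$ {\it in}
$D$. Then $\rho$ is symmetric and satisfies the triangle inequality. Since no path
from $p$ to $q$ is shorter than $d(p,q)$,
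\begin{equation}\label{eq:rho}
\rho(p,q)=d(p,q)\quad\text{whenever $p$ and $q$ lie on a common chord.}
\end{equation}
Any two points of $Q$ share a chord, and each point of $A$ shares a chord with a
point of $Q$, so $\rho$ is finite.

\begin{lemma}\label{monotone}
Let $x,y\in Q$ be distinct, and let $[a,b]$ be their chosen chord, with $a,x,y,b$
in this order. Define $g:A\to{\mathbb R}$ by $g(w)=\rho(x,w)-\rho(y,w)$. Then
$g(a)=-d(x,y)$, $g(b)=d(x,y)$, and $g$ is non-decreasing along each of the two arcs
of $C$ from $a$ to $b$.
\end{lemma}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\draw (0,0) circle (2);
\draw[dashed] (-0.7,0) -- (0.7,0);
\draw[blue,thick] (-2,0) -- (-0.7,0) -- (60:2);
\draw[red,thick] (2,0) -- (0.7,0) -- (120:2);
\fill (-2,0) circle (1.7pt) node[left] {$a$};
\fill (2,0) circle (1.7pt) node[right] {$b$};
\fill (-0.7,0) circle (1.7pt) node[below] {$x$};
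\fill (0.7,0) circle (1.7pt) node[below] {$y$};
\fill (120:2) circle (1.7pt) node[above left] {$u$};
\fill (60:2) circle (1.7pt) node[above right] {$v$};
\fill (0,0.713) circle (1.7pt) node[right] {$\,z$};
\end{tikzpicture}
\end{center}
\caption{The crossing in Lemma~\ref{monotone}; here $s=v$ and $t=u$.}
\label{fig:crossing}
\end{figure}

\begin{proof}
The values $g(a)$ and $g(b)$ are given by \eqref{eq:rho}. By the triangle
inequality, $|g|\le\rho(x,y)=d(x,y)$, so $g$ is smallest at $a$ and largest at $b$.

Let $u,v\in A$ lie on one of the two arcs, with $u$ strictly before $v$. We show
that $g(u)\le g(v)$. This is clear if $u=a$ or $v=b$, so assume that $a,u,v,b$ are
distinct. Fix $\epsilon>0$. Choose paths in $D$ from $x$ to $a$ and to $v$, and from
$y$ to $u$ and to $b$, each of length at most $\epsilon$ more than the
$\rho$-distance between its ends. The first two together join $a$ to $v$, and the
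last two together join $u$ to $b$ (Figure~\ref{fig:crossing}). By (T2), the path
from $x$ to some $s\in\{a,v\}$ meets the path from $y$ to some $t\in\{u,b\}$, say at
$z$. Exchanging their portions after $z$ gives paths in $D$ from $x$ to $t$ and from
$y$ to $s$ with the same total length. Thus
$$\rho(x,t)+\rho(y,s)\le\rho(x,s)+\rho(y,t)+2\epsilon,$$
that is, $g(t)\le g(s)+2\epsilon$. As $g$ is largest at $b$ and smallest at $a$, we get
$$g(u)\le g(t)\le g(s)+2\epsilon\le g(v)+2\epsilon.$$
Letting $\epsilon\to0$ finishes the proof.
\end{proof}

For $x\in Q$ and $i=1,\ldots,m$, set
$$\varphi_i(x)=\tfrac14\bigl(\rho(x,a_{i+1})-\rho(x,a_i)\bigr).$$

\begin{proposition}\label{crofton}
For all $x,y\in Q$,
$$d(x,y)=\sum_{i=1}^m|\varphi_i(x)-\varphi_i(y)|.$$
\end{proposition}

\begin{proof}
We may assume that $x\ne y$. With $g$ as in Lemma~\ref{monotone}, the right-hand
side equals $\frac14\sum_{i=1}^m|g(a_{i+1})-g(a_i)|$. On each of the two arcs between
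$a$ and $b$ the function $g$ is monotone, so the terms $|g(a_{i+1})-g(a_i)|$ of that
arc add up to $g(b)-g(a)=2d(x,y)$. The two arcs together give $4d(x,y)$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{Proof of Theorem~\ref{main}}

Let $Q\subset S$ be finite; we may assume that $|Q|\ge2$. By
Proposition~\ref{crofton}, the map $x\mapsto(\varphi_1(x),\ldots,\varphi_m(x))$ embeds
$(Q,d)$ isometrically into $({\mathbb R}^m,\|\cdot\|_1)$. By the compactness theorem
of \cite{BDK}, $(S,d)$ is $L_1$-embeddable. \qed

\subsection{On the hypotheses}

We never extended a geodesic to an infinite line, and completeness of $S$ played
no role. Non-positive curvature served only to make geodesics unique and continuous
in their endpoints. In a proper metric space (one whose closed balls are compact),
uniqueness implies continuity \cite[Corollary I.3.13]{BrHa}. The same proof therefore
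shows that every proper uniquely geodesic space homeomorphic to the plane is
$L_1$-embeddable.

\end{document}
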